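\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\ind}{\mathbf i}

\begin{document}

\title{A sharp form of Norris's bound for universal covers of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T(n)$ be the least radius such that, among connected simple graphs with at most $n$ vertices, a rooted universal cover is determined by its ball of radius $T(n)$. The best known bounds have been $2n-16\sqrt n\le T(n)\le 2n-1$.

We prove that $T(n)=2n-\sqrt{24n}+O(1)$. The upper bound comes from an edge-indexed graph of classes of balls, analogous to the one which stabilizes for a Sturmian coloring of bounded type.
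\end{abstract}
\maketitle

\section{Introduction}

A classical argument, used by Morse and Hedlund for words \cite{MH} and by Moore for automata \cite{Mo}, shows that the number of local patterns grows with the radius until it stops growing forever. For a finite connected graph $G$, the patterns are the balls $U^k_x(G)$ of radius $k$ in the universal cover $U_x(G)$ rooted at a vertex $x$. The ball $U_x^k(G)$ is what the processor $x$ of an anonymous network can learn in $k$ rounds \cite{An}. It also encodes the color of $x$ after $k$ rounds of color refinement.

Norris proved that for two vertices of one graph with $n$ vertices, the balls of radius $n-1$ decide whether the rooted universal covers are isomorphic \cite{No}. She asked about vertices of two different graphs. Let $T(n)$ be the least integer $T$ such that
$$U_x^T(G)\cong U_y^T(H)\quad\Longrightarrow\quad U_x(G)\cong U_y(H)$$
for all connected simple graphs $G,H$ with at most $n$ vertices each. Krebs and Verbitsky showed that the bound $T(n)\le n$, about which Norris had asked, is false, and they found the leading term.

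\begin{theorem}[\cite{KV}]\label{thm:KV}
We have $2n-16\sqrt n\le T(n)\le 2n-1$.
\end{theorem}

This leaves the second term open. To our knowledge neither bound has been improved, and it was not known whether $2n-T(n)$ is unbounded. The same two bounds are used for the depth of graph neural networks (see e.g.\ \cite{Ev}).

Two related results suggest that the upper bound should be the truth. For directed graphs with loops and multiple edges, an example of Boldi and Vigna gives the lower bound $2n-2$ \cite{BV}. For the number of rounds of color refinement on one graph, \cite{KV} left a similar gap between $n-O(\sqrt n)$ and $n-1$, and Kiefer and McKay showed that $n-1$ is attained infinitely often \cite{KM} (see also \cite{KdM}).

In this article, we show that for $T(n)$ the square root term is necessary, and we find its coefficient.

\subsection{Main result}

\begin{theorem}\label{thm:main}
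We have $T(n)=2n-\sqrt{24n}+O(1)$. More precisely:
\begin{enumerate}
\item There is a constant $c$ such that $T(n)\le 2n-\sqrt{24n}+c$ for all $n$.
\item For all $n\ge20$, we have $T(n)\ge 2n-\sqrt{24n}-20$.
\end{enumerate}
\end{theorem}

Part (1) follows from Theorem~\ref{thm:upper}, and part (2) from Theorem~\ref{thm:lower}. We do not compute $c$. An equivalent statement is that color refinement needs $2n-\sqrt{24n}+O(1)$ rounds in the worst case on graphs whose components have at most $n$ vertices.

\subsection{Edge-indexed graphs of balls}

\subsubsection{Sturmian colorings}
Our method is adapted from the work of Kim and Lim on colorings of a regular tree with exactly $k+2$ classes of $k$-balls \cite{KL}. They make the classes into the vertices of two edge-indexed graphs, whose indices count adjacent balls, and they follow the class which splits as $k$ grows. A coloring is of bounded type exactly when one of the two graphs stabilizes, and its quotient is then a ray. We use this point of view, but none of their theorems.

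\subsubsection{Pairs of finite graphs}
Suppose that two different universal covers agree up to radius $2n-O(\sqrt n)$. Then for most smaller radii just one class splits, as in a Sturmian coloring. We show that $G$ and $H$ are nearly paths, and that the classes of balls at their far ends close up into an edge-indexed graph $Q$. Apart from $O(\sqrt n)$ vertices, both graphs cover $Q$, and $Q$ is a line of bounded blocks joined by long threads.

If $Q$ has about $h$ vertices, two losses occur. The blocks force vertices to lie off the geodesics, which costs about $\gamma n/h$ for a positive integer $\gamma$ determined by $Q$. The far ends cannot be closed by loops or multiple edges, and we show that the ends cost at least $6h/\gamma-O(1)$. The sum is at least $\sqrt{24n}-O(1)$.

\medskip
Section~\ref{sec:prelim} collects basic facts about classes of balls. In Section~\ref{sec:Q} we construct $Q$ and find its shape. Sections~\ref{sec:body} and~\ref{sec:tail} estimate the losses and prove the upper bound. Section~\ref{sec:lower} constructs pairs which attain it.

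\section{Classes of balls}\label{sec:prelim}

Graphs are simple, connected and locally finite, and $d$ is the path metric. A \emph{thread} is a non-backtracking walk of positive length, taken up to reversal, whose inner vertices have degree $2$ and whose ends do not. The two ends may coincide.

\subsection{Preliminary: levels and chains}
Define the \emph{$k$-class} $[v]_k$ of a vertex as follows. All vertices have the same $0$-class, and $[v]_{k+1}$ consists of $[v]_k$ and the multiset of $k$-classes of the neighbors of $v$. For $u\in G$ and $v\in H$, we have $[u]_k=[v]_k$ if and only if $U_u^k(G)\cong U_v^k(H)$ (\cite{An}, \cite[Section 2]{KV}). The \emph{level} of a pair of vertices is
$$a(u,v)=\sup\{k:[u]_k=[v]_k\}.$$
By K\"onig's lemma, $a(u,v)=\infty$ if and only if $U_u(G)\cong U_v(H)$. Thus $T(n)-1$ is the largest finite level in graphs with at most $n$ vertices. We use freely that
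$$a(u,w)\ge\min\{a(u,v),a(v,w)\},\quad\text{with equality if } a(u,v)\ne a(v,w).$$

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For $k\ge1$, we have $a(u,v)\ge k$ if and only if the neighbors of $u$ and of $v$ can be matched bijectively in pairs of level at least $k-1$.
\item If $a(u_0,v_0)\ge k$ and $u_0,\dots,u_j$ is a non-backtracking walk with $j\le k$, there is a non-backtracking walk $v_0,\dots,v_j$ with $a(u_i,v_i)\ge k-i$ for all $i$.
\item If $a(x_0,y_0)=t<\infty$, there are non-backtracking walks $x_0,\dots,x_t$ and $y_0,\dots,y_t$ with $a(x_i,y_i)=t-i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The multiset of $(k-1)$-classes of the neighbors determines the multisets for all smaller radii, hence the $k$-class.

(2) The neighbors of $u_i$ and $v_i$ have equal multisets of $(k-i-1)$-classes. For $i\ge1$ this remains true after deleting $u_{i-1}$ and $v_{i-1}$. So $v_{i+1}$ can be chosen.

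(3) Let $k=t-i\ge1$. The neighbors of $x_i$ and $y_i$ have equal multisets of $(k-1)$-classes and different multisets of $k$-classes. For $i\ge1$, both facts remain true after deleting $x_{i-1}$ and $y_{i-1}$. Any matching of the remaining neighbors which preserves $(k-1)$-classes therefore contains a pair of level exactly $k-1$.
\end{proof}

We call the sequence of pairs $(x_i,y_i)$ in part (3) a \emph{chain}. It plays the role of the sequence of special balls in \cite{KL}. The next lemma is the counting argument of \cite{MH,Mo}.

\begin{lemma}\label{lem:count}
If a nonempty set $Z$ of vertices contains $\sigma$ pairs whose levels are distinct and less than $k$, then $Z$ meets at least $\sigma+1$ different $k$-classes. In particular $\sigma\le|Z|-1$.
\end{lemma}

\begin{proof}
A pair of level $j$ shows that the partition of $Z$ into $(j+1)$-classes is strictly finer than the partition into $j$-classes.
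\end{proof}

\begin{lemma}\label{lem:iso}
Let the bridges $wu$ and $w'u'$ cut off subgraphs $S\ni u$ and $S'\ni u'$. If $(S,u)\cong(S',u')$, then $a(u,u')\ge a(w,w')$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic} (1) and induction on $k\le a(w,w')$, each vertex of $S$ has the same $k$-class as its image.
\end{proof}

\subsection{Edge-indexed graphs}
An \emph{edge-indexed graph} is a finite set $Q$ of \emph{colors} with integers $\ind(q,q')\ge0$ such that $\ind(q,q')>0$ if and only if $\ind(q',q)>0$. These pairs are its edges, and we require $Q$ to be connected. A coloring of vertices by $Q$ is \emph{correct} at a vertex of color $q$ if this vertex has exactly $\ind(q,q')$ neighbors of color $q'$ for each $q'$, and no other neighbors.

Up to isomorphism there is a unique tree $\tQ$ with an everywhere correct coloring, and its color-preserving automorphisms are transitive on each color (see \cite{BL}). When we speak of the degree of a color $q$, or of levels $a(v,q)$ and $a(q,q')$, we refer to vertices of $\tQ$ with these colors. By Lemma~\ref{lem:basic} (1), an everywhere correct coloring $\psi$ of a graph satisfies $a(v,\psi(v))=\infty$ for all $v$.

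\section{The edge-indexed graph of a nearly extremal pair}\label{sec:Q}

In Sections~\ref{sec:Q}--\ref{sec:tail} we consider a sequence of pairs of graphs $G,H$ with at most $n$ vertices, where $n\to\infty$, and vertices $x\in G$, $y\in H$ with
\begin{equation}\label{eq:standing}
a(x,y)=t=2n-\delta<\infty,\qquad\delta\le5\sqrt n.
\end{equation}
We fix a chain $(x_i,y_i)$ starting at $(x,y)$. Lemma~\ref{lem:count} gives $\delta\ge2$. We take $n$ large and pass to subsequences when needed. Implied constants may depend on the subsequence.

\subsection{Construction of $Q$}
If $x_ix_{i+1}$ and $y_iy_{i+1}$ are bridges, let $S_i\ni x_{i+1}$ and $S_i'\ni y_{i+1}$ be the subgraphs which they cut off. We call such an index $i$ a \emph{cut} if moreover $x\notin S_i$, $y\notin S_i'$ and $d(x,x_i)=d(y,y_i)=i$. For a cut we have $|S_i|,|S_i'|<n-i$.

\begin{lemma}\label{lem:cuts}
All but $O(\sqrt n)$ of the indices $0,\dots,n$ are cuts.
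\end{lemma}

\begin{proof}
For a vertex $v$ of either graph, let $f(v)$ be its largest level with a vertex of the other graph, and let $r=\min f$. The two graphs have the same set of $k$-classes exactly when $k\le r$. By Lemma~\ref{lem:count}, together they have at least $k+1$ such classes for $k\le t$. Hence $r\le n-1$. By Lemma~\ref{lem:basic} (1), $f$ changes by at most $1$ along an edge. As $f(x),f(y)\ge t$, it follows that $t\le r+n-1$, so $r\ge n-\delta+1$.

Thus there are more than $n-\delta$ different $r$-classes, and each meets both graphs. So all but $O(\sqrt n)$ vertices lie in $r$-classes with exactly two elements. Each pair $(x_i,y_i)$ with $i\le t-r$ lies in one $r$-class, and $t-r>n-\delta$. By Lemma~\ref{lem:count}, all but $O(\sqrt n)$ of these pairs are whole $r$-classes. For such a pair, $f(x_i)=f(y_i)=t-i$.

In particular $f$ takes $n-O(\sqrt n)$ values on each graph, so it repeats only $O(\sqrt n)$ values there. Hence, for all but $O(\sqrt n)$ indices $i\le n$, the vertices $x_i,x_{i+1}$ are the only ones in $G$ with the values $t-i,t-i-1$, and the same holds for $y_i,y_{i+1}$ in $H$. Then $x_ix_{i+1}$ is the only edge of $G$ leaving $\{f<t-i\}$, and $d(x,x_i)\ge f(x)-f(x_i)\ge i$. The same is true in $H$, so $i$ is a cut.
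\end{proof}

Fix a cut $i_0=n-O(\sqrt n)$. Given an edge-indexed graph $Q$, put
$$e(v)=\max_{q\in Q}a(v,q).$$

\begin{proposition}\label{prop:Q}
There is an edge-indexed graph $Q$ with $|Q|=O(\sqrt n)$ such that $a(q,q')\le|Q|-2$ for $q\neq q'$, and such that $e(x_{i_0})$ and $e(y_{i_0})$ are finite and at least $n-O(\sqrt n)$.
\end{proposition}

\begin{proof}
Put $w=x_{i_0}$, $w'=y_{i_0}$ and $Z=S_{i_0}\cup S'_{i_0}$, so that $|Z|=O(\sqrt n)$. By Lemma~\ref{lem:count}, at most $|Z|-1$ pairs of the chain lie in $Z$. Hence the first pair after $(w,w')$ which does not lie in $Z$ has level $A\ge n-O(\sqrt n)$. It differs from $(w,w')$, so it consists of one of $w,w'$ and a vertex $z\in Z$. Since $a(w,w')>A$, we get $a(w,z)=a(w',z)=A$.

Choose $k$ with $A-|Z|\le k<A$ such that the $k$-classes and the $(k+1)$-classes give the same partition of $Z$. Let $Q$ be the set of $k$-classes meeting $Z$, and put $\phi(v)=[v]_k$ on $Z\cup\{w,w'\}$. The vertices $w,w'$ have the same $(k+1)$-class as $z$. So for $v\in Z\cup\{w,w'\}$ with $\phi(v)=q$, the number $\ind(q,q')$ of neighbors of $v$ of class $q'$ depends only on $q$ and $q'$. This makes $Q$ an edge-indexed graph, and $\phi$ is correct on $Z$.

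We show by induction on $j\le A$ that $a(v,\phi(v))\ge j$ on $Z\cup\{w,w'\}$. The step for $v\in Z$ is Lemma~\ref{lem:basic} (1), and the step for $w,w'$ follows from that for $z$. One more step gives $a(z,\phi(z))>A$. Therefore $a(w,\phi(w))=a(w',\phi(w'))=A$.

It also follows that distinct colors have level less than $k$, so $e(w)=e(w')=A$. Finally, Lemma~\ref{lem:count} applied to a chain in $\tQ$ shows that a finite level between colors is at most $|Q|-2$.
\end{proof}

We fix this $Q$. If $e(v)\ge|Q|-1$, exactly one color $q$ satisfies $a(v,q)\ge|Q|-1$, and we call it the \emph{color of $v$}. We say that $v$ is \emph{ordinary} if $e(v)\ge|Q|$. Two ordinary vertices of level at least $|Q|$ have the same color.

\begin{lemma}\label{lem:e}
\begin{enumerate}
\item The function $e$ is finite and changes by at most $1$ along an edge. The coloring is correct at ordinary vertices.
\item If ordinary vertices $u,v$ have the same color and $e(u)<e(v)$, then $a(u,v)=e(u)$.
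\item If a bridge $wu$ cuts off a set $S\ni u$ of ordinary vertices, then $e(v)=e(w)+d(w,v)$ for $v\in S$.
\item If $i\le i_0$ is a cut, then $e\ge i-O(\sqrt n)$ on $S_i\cup S_i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:Q} and Lemma~\ref{lem:basic} (1). For (2), compare both vertices with their common color. By Lemma~\ref{lem:basic} (1), every ordinary vertex has a neighbor at which $e$ is smaller by one. Descending in this way from $v\in S$ we must reach $w$, which proves (3). For (4), note that $S_i$ is connected, contains $x_{i_0+1}$ and has fewer than $n-i$ vertices. The same holds for $S_i'$.
\end{proof}

Let $\Pi$ be the geodesic $x_0,\dots,x_{i_0}$.

\begin{lemma}\label{lem:window}
We have $|Q|=\Theta(\sqrt n)$. There is a vertex $x^\circ\in\Pi$ whose ball of radius $10|Q|$ in $G$ is ordinary, avoids the ends of $\Pi$, and has $O(1)$ vertices off $\Pi$. All colors have degree $O(1)$, and the number of colors of degree other than $2$ is positive and $O(1)$.
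\end{lemma}

\begin{proof}
The sum of the degrees in $G$ of the vertices of $S_{i_0}$ is odd, so some color has degree other than $2$. Every color occurs at distance less than $|Q|$ from any vertex with $e\ge2|Q|$. By Lemma~\ref{lem:e} (4), $\Pi$ has $n-O(\sqrt n)$ such vertices.

Only $O(\sqrt n)$ vertices lie off $\Pi$, and each has at most three neighbors on $\Pi$. So $G$ has $O(\sqrt n)$ vertices of degree other than $2$. Each of them is at distance less than $|Q|$ from at most $2|Q|$ vertices of $\Pi$. Hence $n=O(\sqrt n\,|Q|)$.

Now the middle third of $\Pi$ contains the centers of $\Theta(\sqrt n)$ disjoint ordinary balls of radius $10|Q|$. One of them has $O(1)$ vertices off $\Pi$. Every color occurs within distance $|Q|$ of its center, which gives the remaining assertions.
\end{proof}

\subsection{Threads, blocks and pieces}
The \emph{type} of a thread of $\tQ$ is its orbit under color-preserving automorphisms. By Lemma~\ref{lem:window} there are $O(1)$ types, each of length at most $2|Q|$. Different types have no inner color in common. If two inner vertices of a thread have the same color, then an automorphism reverses the thread, and we call its type \emph{folded}.

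Passing to a subsequence, we assume that a fixed number $N\ge1$ of types have lengths $L_1,\dots,L_N$ tending to infinity, and that the other types have bounded length. The former are called \emph{long}. Put $\ell_j=L_j/2$ if type $j$ is folded and $\ell_j=L_j$ otherwise. Then
$$h:=\ell_1+\dots+\ell_N=|Q|+O(1)=\Theta(\sqrt n).$$

\begin{definition}
\begin{enumerate}
\item A \emph{port} is an inner vertex of a long thread which is adjacent to an end. A long type has one port color if it is folded, and two otherwise.
\item A \emph{block} is a component of what remains of $Q$ when the inner colors of long threads are deleted. It has $O(1)$ colors.
\item A \emph{piece} over a block is a connected set of ordinary vertices of $G$ or $H$, with colors in that block, all of whose outside neighbors have port colors. These neighbors are the \emph{ports of the piece}.
\item An index $i$ is an \emph{entrance} if $x_ix_{i+1}$ and $y_iy_{i+1}$ are bridges, $S_i$ and $S_i'$ are ordinary and avoid $x$ and $y$, and $x_i,y_i$ are equally colored ports of pieces containing $x_{i+1},y_{i+1}$.
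\end{enumerate}
\end{definition}

At an entrance, $S_i$ consists of pieces joined by long threads, and $x_i$ is the only port of these pieces which is not on one of these threads.

\begin{lemma}\label{lem:entrance}
There are cuts $i_*=O(\sqrt n)$ and $i^*=n-O(\sqrt n)$ which are entrances. We have $|S_{i_*}|,|S'_{i_*}|\ge n-O(\sqrt n)$, and $e\ge n-O(\sqrt n)$ on $S_{i^*}\cup S'_{i^*}$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:cuts} and~\ref{lem:e} (4), all but $O(\sqrt n)$ indices $i\le i_0$ are cuts with $e\ge4|Q|$ on $S_i\cup S_i'$. If such an $x_i$ is not an inner vertex of a long thread, it is within distance $O(1)$ of a vertex of degree other than $2$. This excludes only $O(\sqrt n)$ further indices.

Take the least and the greatest remaining index. From each, advance along the two long threads through $x_i$ and $y_i$ to their last inner vertices. All edges of these threads are bridges, so we arrive at cuts which are entrances. The last assertions follow from $x_{i_*+1},\dots,x_{i_0}\in S_{i_*}$, its analogue in $H$, and Lemma~\ref{lem:e} (4).
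\end{proof}

\begin{proposition}\label{prop:line}
\begin{enumerate}
\item Over each block there is a piece with exactly two ports. A piece with $\kappa$ ports over the same block has $\kappa/2$ times as many vertices and ports of each color.
\item The blocks $B_0,B_1,\dots$ and the long types can be numbered so that type $j$ joins $B_{j-1}$ to $B_j$ for $j<N$, while type $N$ either joins $B_{N-1}$ to a last block $B_N$, or is folded and attached to the last block $B_{N-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Within distance $9|Q|$ of $x^\circ$, only $O(1)$ vertices have colors in blocks. Hence over each block there is a piece with $O(1)$ vertices within distance $|Q|$ of $x^\circ$. Each long thread at this piece has an inner vertex on $\Pi$, so it is a subpath of $\Pi$. Since $\Pi$ is a geodesic, there is exactly one such subpath on each side of the piece. So the piece has two ports.

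If a piece has $n_q$ vertices of color $q$, then $n_q\,\ind(q,q')=n_{q'}\,\ind(q',q)$ for all $q,q'$ in the block. This determines $(n_q)$ up to a factor, and $(n_q)$ determines the numbers of ports linearly.

(2) By (1), each block has one or two port colors, and so does each long type. Thus blocks and long types alternate along a line or a cycle. A piece over a block with two port colors has equally many ports of both. But the pieces of $S_{i^*}$ have an odd number of ports in total. So some block has just one port color, and we take it as $B_0$.
\end{proof}

We say that $Q$ is \emph{folded} if type $N$ is folded.

At an entrance $i$, let $m_j$ be the number of threads of type $j$ in $S_i$, counted twice if the type is folded. Then $S_i$ contains $m_j$ vertices of each port color of type $j$. Let $j_0$ be the type of the port $x_i$. Counting ports over the blocks with two port colors gives
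\begin{equation}\label{eq:m}
m_j-m_{j_0}\in\{0,1\},\qquad |S_i|=\sum_j\ell_jm_j+O(m_{j_0}+1).
\end{equation}
Here $m_j-m_{j_0}=1$ exactly when the block of $x_{i+1}$ lies between the types $j_0$ and $j$. The numbers $m_j'$ for $S_i'$ therefore have the same differences.

\begin{definition}
A block is \emph{thin} if some piece over it with two ports consists of a geodesic, with the ports attached at its ends, and one more vertex adjacent to both ends. Such a piece is a vertex with a pendant leaf, a triangle, a square, or a square with a diagonal.

Put $g(B)=1$ if $B$ is thin and $g(B)=2$ otherwise. Let $\gamma$ be the sum of $g(B)$ over all port colors, where $B$ is the block adjacent to the port color.
\end{definition}

Thus $\gamma\ge2N-1$ if $Q$ is folded, and $\gamma\ge2N$ otherwise.

\begin{lemma}\label{lem:thin}
Let $B$ be a thin block with one port color. No piece over $B$ has exactly one port, and all pieces with two ports are isomorphic, together with their ports. If some piece has an odd number of ports, then every piece with $\kappa$ ports is a cycle of length $2\kappa$ with a port at every second vertex.
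\end{lemma}

\begin{proof}
In the piece of the definition, the ends of the geodesic have the same color. In a square, with or without the diagonal, the other two vertices are exchanged by an automorphism, so they too have the same color. Now consider any piece with $\kappa$ ports.

In the case of the leaf, it is again a vertex with a leaf and two ports. In the case of the triangle, it has $\kappa/2$ vertices of degree $2$. In the case of the diagonal, its $\kappa$ vertices without a port induce a perfect matching. So in these two cases $\kappa$ is even, and for $\kappa=2$ the degrees determine the piece. In the case of the square, the piece is a cycle whose vertices alternately have one port and none, and $\kappa\ge2$ because the graph is simple.
\end{proof}

\section{Estimates outside the tails}\label{sec:body}

\subsection{The excursion}
Start with the entrance $i=i^*$, and write
$$(w,w')=(x_i,y_i),\quad (u,u')=(x_{i+1},y_{i+1}),\quad S=S_i,\quad S'=S_i'.$$
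We call $S,S'$ the \emph{tails}. Let $K\ni u$ and $K'\ni u'$ be their first pieces. The tails have $O(\sqrt n)$ vertices. So by \eqref{eq:m} they contain $O(1)$ long threads, and their pieces have $O(1)$ vertices.

The \emph{excursion} is the part of the chain from $(w,w')$ to the first later pair containing $w$ or $w'$. By Lemma~\ref{lem:count} its length is $O(\sqrt n)$. So its levels are at least $n-O(\sqrt n)$, and the two vertices of each pair have the same color. Thus the two walks pass through pieces and long threads simultaneously. A run through a pair of long threads is a \emph{traversal}. By Lemma~\ref{lem:count}, there are $O(1)$ traversals and $O(1)$ other steps.

If there is a traversal and both $K$ and $K'$ have exactly two ports, then the last ports of the first traversal give a new entrance with smaller tails. We replace $i$ by it, and repeat this as long as possible, which is $O(1)$ times. Keeping the notation, we now have
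\begin{equation}\label{eq:i}
i\le d(x,w)+O(1),\qquad i\le d(y,w')+O(1),
\end{equation}
and
\begin{equation}\label{eq:norm}
\text{if there is a traversal, then $K$ or $K'$ has at least three ports.}
\end{equation}
From now on $m_j,m_j'$ refer to this entrance. Exchanging $G$ and $H$ if necessary, we assume that $m_j\ge m_j'$ for all $j$.

Let $p_j$ be the number of traversals of type $j$, counted twice if the type is folded. Let $A^+=t-i$ and $A$ be the first and the last level of the excursion. Then
\begin{equation}\label{eq:exc}
A^+-A=\sum_j\ell_jp_j+O(1),\qquad |S|=\sum_j\ell_jm_j+O(1).
\end{equation}

\begin{lemma}\label{lem:A}
We have $e(w)=e(w')=A$.
\end{lemma}

\begin{proof}
Suppose that the last pair is $(w,z)$ with $z\in S'$. The other case is symmetric. Since $a(w,w')>A$, we have $a(w',z)=A$. By Lemma~\ref{lem:e} (2) and (3), $a(w',z)=e(w')$. So $e(w')=A$, and $a(w,w')>A$ gives $e(w)=A$.
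\end{proof}

\subsection{Lengths of geodesics}
Put
$$M=n-|S|-\frac{\gamma n}{2h}.$$

\begin{lemma}\label{lem:geo}
Let $\Gamma$ be a geodesic from $w$ to a vertex outside $S$. Let $\theta$ be empty, or a thread outside $S$ with no inner vertex on $\Gamma$. Then their lengths satisfy $|\Gamma|+|\theta|\le M+O(1)$, uniformly in $\Gamma$ and $\theta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:entrance} and \eqref{eq:m}, the set $Y=S_{i_*}\setminus S$ contains at least $n/h-O(1)$ ports of each color. Give each port the weight $g(B)/2$, where $B$ is the adjacent block. The total weight is at least $\gamma n/(2h)-O(1)$. We select about that many vertices outside $S\cup\Gamma$.

With $O(1)$ exceptions, a long thread in $Y$ either lies in $\Gamma$ or has no inner vertex on $\Gamma$. In each thread of the second kind, select two central vertices. They account for the weight of its two ports.

With $O(1)$ exceptions, the ports of the threads of the first kind are paired by \emph{passages}. A passage is a subpath of $\Gamma$ inside a piece which joins two long threads lying in $\Gamma$. We claim that at least $g(B)$ vertices off $\Gamma$ are within distance $2$ of a passage over $B$.

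The ends of the passage have degree at least $3$, so each has a neighbor off $\Gamma$. Suppose that only one vertex $z\notin\Gamma$ is within distance $2$. Then $z$ is adjacent to both ends, and all its neighbors are on $\Gamma$. They are at most two steps along $\Gamma$ from the passage, and they are not inner vertices of the two threads. So they belong to the passage. The piece then consists of the passage and $z$, and $B$ is thin. This proves the claim, and we select $g(B)$ such vertices.

The selected vertices are distinct, because $\Gamma$ is a geodesic and the threads are long. Only $O(1)$ of them lie on $\theta$, since such a vertex is central in $\theta$ or within two steps of an end. Counting the vertices outside $S$ gives the lemma.
\end{proof}

\subsection{The last level of the excursion}
Let $Q_1$ be the set of colors which have degree other than $2$ or are adjacent to such a color. It has $O(1)$ elements. Let $\rho\ge2$ be the least integer which exceeds all levels between distinct colors of $Q_1$.

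\begin{lemma}\label{lem:delay}
We have $A\le M+\rho+O(1)$.
\end{lemma}

\begin{proof}
Suppose that $A-M-\rho$ exceeds the constant of Lemma~\ref{lem:geo} by at least $1$. We claim that every thread $v_0,\dots,v_L$ of $G$ can be oriented so that
\begin{equation}\label{eq:thread}
e(v_0)\ge L+\rho+1.
\end{equation}
If an end lies in $S$, this holds because $e\ge n-O(\sqrt n)$ there. Otherwise let $v_0$ be an end nearest to $w$. A geodesic from $w$ to $v_0$ contains no inner vertex of the thread, and $e(v_0)\ge A-d(w,v_0)$ by Lemma~\ref{lem:A}. So \eqref{eq:thread} follows from Lemma~\ref{lem:geo}.

In particular $e\ge\rho+1$ on $G$. Let $v$ have degree other than $2$, or be adjacent to such a vertex. A color $q$ with $a(v,q)\ge\rho$ lies in $Q_1$, so it is unique. Call it $\psi(v)$. By Lemma~\ref{lem:basic} (1), $\psi$ is correct at all vertices of degree other than $2$.

For each thread, \eqref{eq:thread} and Lemma~\ref{lem:basic} (2) give a non-backtracking walk in $\tQ$ with colors $q_0,\dots,q_L$ such that $a(v_j,q_j)\ge\rho$. Then $q_j=\psi(v_j)$ wherever $\psi$ is already defined. Setting $\psi(v_j)=q_j$ elsewhere makes $\psi$ correct at the inner vertices too. So $G$ has an everywhere correct coloring, and $e$ is infinite. This contradicts Lemma~\ref{lem:e} (1).
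\end{proof}

\begin{lemma}\label{lem:rho}
We have $\rho\le L_1+\dots+L_N-\max_jL_j+O(1)$.
\end{lemma}

\begin{proof}
Take a chain in $\tQ$ starting at two distinct colors of $Q_1$. In every pair but the last, the two degrees are equal. Cut the chain into segments at the pairs of degree other than $2$. By Lemma~\ref{lem:count} there are $O(1)$ segments, and each runs in a pair of threads.

Discard the segments of length at most $1$, and those in which one of the threads is not long. Their total length is $O(1)$. Each remaining segment starts at the ends, or at the first ports, of two long threads of types $j,j'$, and it runs until one of them ends. Its length is at most $\min\{L_j,L_{j'}\}$. Regard it as an edge $jj'$ of a multigraph on $\{1,\dots,N\}$.

This multigraph is a forest. Indeed, a segment with $L_j=L_{j'}$ contains two pairs of ports. Any $\sigma$ types have at most $2\sigma$ port colors, so by Lemma~\ref{lem:count} they span at most $\sigma-1$ such edges. A segment with $L_j\ne L_{j'}$ ends the chain. So there is at most one edge between types of different lengths, and it lies on no cycle.

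Root each tree at a longest type, and bound the length of each segment by the length of the type farther from the root. Summing gives the lemma.
\end{proof}

\begin{proposition}\label{prop:delta}
Put $\Delta_j=2m_j-p_j$ and $\tau=\sum_j\ell_j\Delta_j$. Then
$$\delta\ge\frac{\gamma n}{h}+\tau-\rho-O(1).$$
\end{proposition}

\begin{proof}
We have $t=i+(A^+-A)+A$. By \eqref{eq:i} and Lemma~\ref{lem:geo}, $i\le M+O(1)$. Now apply \eqref{eq:exc} and Lemma~\ref{lem:delay}.
\end{proof}

\section{Estimates in the tails}\label{sec:tail}

\subsection{Counting pairs of ports}
For each port color of type $j$, the tails contain $m_j+m_j'$ vertices of that color, and the traversals contain $p_j$ pairs of them. Since $a(u,u')<a(w,w')$, Lemma~\ref{lem:iso} gives
\begin{equation}\label{eq:noniso}
(S,u)\not\cong(S',u').
\end{equation}

\begin{lemma}\label{lem:two}
For every $j$, we have $m_j\ge1$, and $\Delta_j$ is even and at least $2$. In particular $\tau\ge2h$.
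\end{lemma}

\begin{proof}
The last pair of the excursion contains a vertex of a tail with the color of $w$. So $m_{j_0}\ge1$, and $m_j\ge1$ by \eqref{eq:m}. The colors along the excursion form a closed walk in $Q$. By Proposition~\ref{prop:line} (2), it traverses each type which is not folded an even number of times. Hence every $p_j$ is even. Finally, $p_j\le2m_j-1$ by Lemma~\ref{lem:count}.
\end{proof}

For the rest of this subsection, suppose that there is a traversal, so that $A^+-A\to\infty$. The ports of $K$ and $K'$ other than $w,w'$ are called \emph{root ports}.

\begin{lemma}\label{lem:match}
The root ports of $K$ and of $K'$ can be matched bijectively in pairs of the same color and of level at least $A^+-O(1)$.
\end{lemma}

\begin{proof}
Let $X$ consist of $K$, $K'$ and their ports, so that $|X|=O(1)$. Choose $k$ with $A^+-|X|\le k<A^+$ such that the $k$-classes and the $(k+1)$-classes give the same partition of $X$. Each part has one color. By Lemma~\ref{lem:e} (2), (3) and Lemma~\ref{lem:A}, both $\{w,w'\}$ and $\{u,u'\}$ are parts.

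For a vertex of $K\cup K'$, the number of its neighbors in a given part depends only on its own part. Consider two adjacent parts of $K\cup K'$, and count the edges between them in $K$ and in $K'$. If one part is divided equally between $K$ and $K'$, it follows that the other is too. Starting from $\{u,u'\}$, we find that all parts of $K\cup K'$ are divided equally. Each port has exactly one neighbor in its piece, so the same holds for the parts consisting of ports.
\end{proof}

Each traversal contains two pairs of ports. We call the first of all these pairs \emph{initial}, the last \emph{final}, and the others \emph{middle}. Fix a constant $C$ such that the initial pair and the matched pairs have level at least $A^+-C$, and $e\le A+C$ at the root ports.

For large $n$, the final and middle pairs have level less than $A^+-C$, and the middle pairs have level greater than $A+C$. Moreover $e>A+C$ at all ports in the tails which are not root ports. So by Lemma~\ref{lem:e} (2),
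\begin{equation}\label{eq:middle}
\text{a middle pair contains either two root ports or none.}
\end{equation}

Choose a port color $P$ for which $K$ has the most root ports. Let $\nu$ be their number and $j$ the type of $P$. By \eqref{eq:norm} and Lemma~\ref{lem:match}, $K$ has at least three ports, so $\nu\ge2$ by Proposition~\ref{prop:line} (1). Let $R$ be the set of the $2\nu$ root ports of color $P$, and let $R^c$ be the set of the other vertices of color $P$ in the tails. Let $b$ be the number of middle pairs in $R$.

\begin{lemma}\label{lem:b}
\begin{enumerate}
\item The set $R$ meets at most $\nu$ different $(A^+-C)$-classes. In particular $b\le\nu-1$.
\item If $K$ has one port color or $\nu=2$, then $b$ is even.
\item If $R^c\ne\emptyset$, then $p_j\le m_j+m_j'-2\nu+b+1\le m_j+m_j'-3$.
\item If $R^c=\emptyset$, then $m_j=m_j'=\nu$ and $p_j\le\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
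(1) This follows from Lemmas~\ref{lem:match} and~\ref{lem:count}.

(2) The middle pairs come in twos, one entering a pair of pieces and one leaving it. By \eqref{eq:middle}, the number of middle pairs of root ports is therefore even. If $K$ has two port colors and $\nu=2$, then $K$ and $K'$ each have one root port of the other color. These two are matched, so they do not form a middle pair.

(3) By Lemma~\ref{lem:count}, at most $|R^c|-1=m_j+m_j'-2\nu-1$ pairs lie in $R^c$. By \eqref{eq:middle}, at most $b+2$ pairs of color $P$ do not. Parts (1) and (2) give $b\le2\nu-4$.

(4) By (1) and Lemma~\ref{lem:count}, at most $\nu-1$ pairs other than the initial one lie in $R$.
\end{proof}

\subsection{Small values of $\gamma$}

\begin{proposition}\label{prop:four}
Suppose that $Q$ is folded and $N\le2$, or that $Q$ is not folded, $N=1$ and both blocks are thin. Then $\Delta_j\ge4$ for some $j$.
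\end{proposition}

\begin{proof}
Suppose first that there is no traversal, so that $\Delta_N=2m_N$. If $Q$ is folded, then $m_N$ is even and positive. Otherwise $m_1=1$ would give a piece with one port, against Lemma~\ref{lem:thin}. So $\Delta_N\ge4$.

Now suppose that there is a traversal. Since $\Delta_j$ is even, Lemma~\ref{lem:b} gives $\Delta_j\ge4$ unless
$$R^c=\emptyset,\qquad\nu=m_j=m_j'=p_j=2.$$
In this case $b=0$, so the two pairs of color $P$ are the initial and the final pair. Write $R=\{v_1,v_2,v_1',v_2'\}$, where primes denote vertices of $H$ and $(v_1,v_1')$ is initial. Whichever matching Lemma~\ref{lem:match} provides, we get $a(v_2,v_2')\ge A^+-C$. Hence the final pair is $(v_1,v_2')$ or $(v_2,v_1')$.

(a) \emph{Type $j$ is folded.} Each tail has just one thread of this type, which joins its two root ports of color $P$. The only traversal of type $j$ then leads from $(v_1,v_1')$ to $(v_2,v_2')$, a contradiction.

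(b) \emph{$Q$ is not folded.} By Lemma~\ref{lem:thin}, $K$ is a hexagon, and the two threads of $S$ lead from $K$ to one piece with two ports. The same holds for $S'$. This contradicts \eqref{eq:noniso}.

(c) \emph{$Q$ is folded, $N=2$ and $j=1$.} The numbers $m_2,m_2'$ are even, so both equal $2$ by \eqref{eq:m}. The piece $K$ lies over $B_0$, since otherwise $w$ would have type $2$ and $m_1=m_2+1$. Suppose that $\Delta_2=2$, that is, $p_2=2$. Then there are three traversals, of types $1,2,1$ in this order. By symmetry we may assume that the final pair is $(v_1,v_2')$.

Let $z_1,z_2,z_1',z_2'$ be the other ports of the threads through $v_1,v_2,v_1',v_2'$. Let the second traversal lead from the ports $(c,c')$ to the ports $(\bar c,\bar c')$. Write $v\approx v'$ if $a(v,v')\ge A^+-L_1-O(1)$ along our sequence. This is an equivalence relation. By the levels of the chain and Lemma~\ref{lem:basic} (2),
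$$z_1\approx z_1',\qquad z_2\approx z_2',\qquad c\approx c'.$$
On the other hand, $(\bar c,\bar c')$ and $(z_1,z_2')$ are pairs of the chain of level $A^+-L_1-L_2+O(1)$. So $\bar c\not\approx\bar c'$ and $z_1\not\approx z_2'$.

The walk in $G$ shows that $z_1,c,\bar c$ are ports of one piece. By Proposition~\ref{prop:line} (1), its fourth port is $z_2$. Hence $d(z_1,z_2)=O(1)$. By Lemma~\ref{lem:basic} (2), some vertex $z'\approx z_2$ has $d(z_1',z')=O(1)$. By its color, $z'$ is $z_1'$ or $z_2'$. The first choice would give $z_1\approx z_2'$. So $z_1',z_2'$ are ports of one piece, whose other ports are $c',\bar c'$.

Thus $d(c,\bar c)$ and $d(c',\bar c')$ are both $O(1)$. The same argument, applied to $c\approx c'$ and $\bar c\not\approx\bar c'$, gives $\bar c\approx c'$ and $\bar c'\approx c$. But then $\bar c\approx\bar c'$, a contradiction. Therefore $\Delta_2\ge4$.
\end{proof}

\begin{proposition}\label{prop:six}
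If $Q$ is folded, $N=1$ and $B_0$ is thin, then $\Delta_1\ge6$.
\end{proposition}

\begin{proof}
We drop the index $1$. The numbers $m,m',p$ are even, so it suffices to show that $\Delta\ge5$. Some piece of $S$ has an odd number of ports. Hence all pieces are cycles as in Lemma~\ref{lem:thin}, with at least two ports. In particular $m'\ge2$. If $m=2$, both tails are a hexagon with a thread joining its root ports, against \eqref{eq:noniso}. So $m\ge4$, and we may assume that there is a traversal.

Suppose that $R^c=\emptyset$. Then $\Delta\ge\nu=m$ by Lemma~\ref{lem:b} (4), so only $\nu=4$ remains. In this case $K$ is a cycle of length $10$ whose four root ports are joined in pairs by threads. The reflection of $K$ fixing $u$ preserves each of the three possible pairings, so it extends to an automorphism of $G$. With Lemma~\ref{lem:match}, it follows that $R$ meets at most two $(A^+-C)$-classes. Hence $p\le2$ and $\Delta\ge6$.

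Suppose that $R^c\ne\emptyset$. If $m'\le m-2$, then Lemma~\ref{lem:b} (3) gives $\Delta\ge5$. So let $m'=m$. Then $\Delta\ge2\nu-b-1$, where $b$ is even and at most $\nu-1$. This settles the case $\nu\ge4$.

If $\nu=3$, then $K$ is an octagon, and two of its root ports have different distances from $w$. By Lemma~\ref{lem:e} (2) and (3), their level is at most $A+C$. Adding this pair to the middle pairs in $R$, we get $b+1\le\nu-1$ from Lemmas~\ref{lem:count} and~\ref{lem:b} (1). So $b=0$ and $\Delta\ge5$.

If $\nu=2$, then $K$ and $K'$ are hexagons. As $m=m'\ge4$, the four root ports lie on four different threads. If $m=4$, both tails are a hexagon joined by two threads to a square, against \eqref{eq:noniso}. So $m>4$. Since $b=0$, \eqref{eq:middle} shows that only the first and the last traversal use these four threads. The other traversals give at least $p-4$ pairs among the remaining $2m-8$ ports. By Lemma~\ref{lem:count}, $p-4\le2m-9$, that is, $\Delta\ge5$.
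\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
Every sequence satisfying \eqref{eq:standing} has a subsequence along which $\delta\ge\sqrt{24n}-O(1)$.
\end{theorem}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:goal}
\tau-\rho\ge 6h/\gamma-O(1),
\end{equation}
because Proposition~\ref{prop:delta} then gives
$$\delta\ge\frac{\gamma n}h+\frac{6h}\gamma-O(1)\ge2\sqrt{6n}-O(1).$$
Put $\Lambda=\max_jL_j$. We use Lemmas~\ref{lem:rho} and~\ref{lem:two} in each case.

(a) \emph{$Q$ is not folded and $N\ge2$.} Then $\gamma\ge2N$ and $\rho\le h-h/N+O(1)$. So $\tau-\rho\ge(1+1/N)h-O(1)$, and $\gamma(1+1/N)\ge2N+2\ge6$.

(b) \emph{$Q$ is folded and $N\ge3$.} Then $\gamma\ge2N-1$ and $h\le(N-\frac12)\Lambda$. Hence
$$\rho\le h+\frac{L_N}2-\Lambda+O(1)\le h-\frac h{2N-1}+O(1).$$
So $\tau-\rho\ge\frac{2N}{2N-1}h-O(1)$, and $\gamma\cdot\frac{2N}{2N-1}\ge6$.

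(c) \emph{$Q$ is folded and $N=2$.} Then $\gamma\ge3$ and $\rho\le\min\{L_1,L_2\}+O(1)$. Proposition~\ref{prop:four} gives $\tau\ge2h+\min\{L_1,L_2\}$.

(d) \emph{$Q$ is not folded and $N=1$.} Then $\rho=O(1)$. If both blocks are thin, then $\gamma=2$ and $\tau\ge4h$ by Proposition~\ref{prop:four}. Otherwise $\gamma\ge3$ and $\tau\ge2h$.

(e) \emph{$Q$ is folded and $N=1$.} Again $\rho=O(1)$. If $B_0$ is thin, then $\gamma=1$ and $\tau\ge6h$ by Proposition~\ref{prop:six}. Otherwise $\gamma=2$ and $\tau\ge4h$ by Proposition~\ref{prop:four}.

Thus \eqref{eq:goal} holds in every case.
\end{proof}

If Theorem~\ref{thm:main} (1) were false, there would be a sequence of pairs with $\sqrt{24n}-\delta\to\infty$. Along it $n\to\infty$ and \eqref{eq:standing} holds eventually. This contradicts Theorem~\ref{thm:upper}.

\section{Construction of extremal pairs}\label{sec:lower}

We now reverse the analysis, and build graphs from the edge-indexed graph of case (e) whose block is the square. As in \cite{BV,KV}, the two graphs are long and differ only at the end far from the root. The use of equally spaced gadgets is due to \cite{KV}.

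Let $s\ge3$. In the $3$-regular tree, subdivide the edges of a perfect matching into threads of length $s$, and the other edges into threads of length $2$. Color each vertex of a thread of length $s$ by its distance to the nearer end, and give the remaining vertices one further color. The result is the tree $\tQ_s$ of an edge-indexed graph $Q_s$.

Let $1\le b\le s$ and $q\ge0$. Start from a leaf with a path of length $b$. Continue $q$ times with a square, entered and left at opposite corners, followed by a path of length $s$. Let the last path end at a vertex $u$ of a hexagon, and let $u_1,u_2$ be the vertices of the hexagon at distance $2$ from $u$. Call this graph $F$. The distance from the leaf to $u$ is $D=b+q(s+2)$.

To obtain $G$, add to $F$ a path of length $s$ from $u_1$ to $u_2$. To obtain $H$, add to $F$ a square, and join two opposite corners to $u_1$ and $u_2$ by paths of length $s$. Let $x\in G$ and $y\in H$ be the leaves. In the figure, dashed lines are paths.

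\begin{center}
\begin{tikzpicture}[scale=.8]
\foreach \sh/\nm/\rt in {0/G/x,-2.2/H/y}{
\begin{scope}[yshift=\sh cm]
\node at (-1,0) {$\nm$ :};
\draw[dashed] (0,0)--(1,0) (2,0)--(4,0) (5,0)--(7,0);
\draw (1,0)--(1.5,.4)--(2,0)--(1.5,-.4)--cycle;
\draw (4,0)--(4.5,.4)--(5,0)--(4.5,-.4)--cycle;
\draw (7,0)--(7.4,.6)--(8,.6)--(8.4,0)--(8,-.6)--(7.4,-.6)--cycle;
\fill (0,0) circle (2pt) (7,0) circle (2pt);
\node[below] at (0,0) {$\rt$};
\node[below] at (6.85,0) {$u$};
\node[above] at (.5,0) {$b$};
\node[above] at (3,0) {$s$};
\node[above] at (6,0) {$s$};
\end{scope}}
\draw[dashed] (8,.6) .. controls (9.8,.9) and (9.8,-.9) .. (8,-.6);
\node at (9.65,0) {$s$};
\draw[dashed] (8,-1.6)--(10.3,-1.6) (8,-2.8)--(10.3,-2.8);
\draw (10.3,-1.6)--(10.75,-2.2)--(10.3,-2.8)--(9.85,-2.2)--cycle;
\node[above] at (9.15,-1.6) {$s$};
\node[below] at (9.15,-2.8) {$s$};
\end{tikzpicture}
\end{center}

\begin{theorem}\label{thm:lower}
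These graphs satisfy $2D+s+4\le a(x,y)<\infty$.
\end{theorem}

\begin{proof}
Put $k=2D+s+4$. Color $G$ and $H$ by $Q_s$, treating the first path as the last $b$ edges of a thread of length $s$. The colorings agree on $F$ and are correct except at $x$ and $y$.

The vertices of the universal covers are the non-backtracking walks from the leaf. Consider such a walk which uses an edge outside $F$ and returns to the leaf. In $G$ its length is at least $(D+2)+s+(D+2)=k$, and this length is attained. In $H$ its length is at least $2D+4+2s>k$.

The walks inside $F$ form the same subtree of both covers. The remaining branches are attached at the same places, and corresponding branches begin with equally colored edges. In these branches the coloring is correct at all depths less than $k$. So corresponding branches are isomorphic up to depth $k$, and $U_x^k(G)\cong U_y^k(H)$.

The leaves of the covers at depth $k$ are the walks of length $k$ which return to $x$ or $y$. Those inside $F$ are common to both covers, and only $G$ has others. Hence $U_x(G)\not\cong U_y(H)$.
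\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
We have $|G|<|H|=b+q(s+3)+2s+8$. Let $n\ge20$ and $s=\lceil\sqrt{2n/3}\,\rceil$, so that $n\ge2s+9$. Choose $q$ and $b$ with $n-3\le|H|\le n$. Then
$$D=|H|-q-2s-8\ge n-\frac ns-2s-11.$$
By Theorem~\ref{thm:lower},
\[T(n)\ge2D+s+5\ge2n-\frac{2n}s-3s-17\ge2n-\sqrt{24n}-20.\qedhere\]
\end{proof}

\begin{remark}
For these graphs $h=s/2$ and $\gamma=1$. The tails have $m=4$ and $m'=2$, and there is one traversal, so $p=2$. Thus equality holds in Proposition~\ref{prop:six}.
\end{remark}

\end{document}
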